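\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}

\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tp}{\otimes}
\newcommand{\inv}{^{-1}}
\newcommand{\nperp}{\not\perp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title[Loewy lengths of tensor products for dihedral two-groups]
{A short proof of the Loewy length formula for tensor products of modules of a dihedral
two-group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Darp\"o and Gill determined the Loewy length of the tensor product of two modules of a
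dihedral $2$-group in characteristic $2$, by counting paths in a quiver and treating strings
and bands separately.
In this article, we give a short proof of their theorem, based on restriction to the cyclic
subgroup of index two.
It yields a single formula for arbitrary modules, and does not use the classification of the
indecomposable ones.
\end{abstract}

\maketitle

\section{Introduction}

Given a finite group $G$ and a field $k$, the tensor product of two $kG$-modules is again a
$kG$-module, through the comultiplication $\Delta(\gamma)=\gamma\tp\gamma$, $\gamma\in G$.
In the modular case, its structure is known for only a few groups.
Among them are the Klein four-group, treated by Conlon \cite{conlon}, and the cyclic
$p$-groups, where the problem is to find the Jordan form of a Kronecker product of two
unipotent matrices \cite{green,ii,gpx}.

Let $k$ be a field of characteristic $2$, let $q\ge2$ be a power of $2$, and let $G=D_{4q}$ be
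dihedral of order $4q$. Ringel \cite{ringel} showed that the indecomposable $kG$-modules are
given by strings and bands. Their tensor products have been studied by Archer \cite{archer}
and Craven \cite{craven}, among others.
Darp\"o and Gill \cite{dg} computed the Loewy length of every such product. They first reduce
to modules with simple top and simple socle, and then give closed formulae for these
\cite[Theorem~8]{dg}. Their proof expresses the action on a product of two strings by numbers
of paths in a quiver, and rests on a parity property of these numbers, called back
diagonality. Further calculations are needed to control the cancellations that occur for
bands. We know of no other proof.

In this article, we derive their theorem from a formula valid for all modules.
Up to an error of at most one, the Loewy length of a module is the size of the largest Jordan
block of a generator of the cyclic subgroup of index two. For a tensor product, this size is
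given by the binomial theorem. The error is zero precisely when one explicit tensor is
$G$-invariant, and the non-commutativity of $G$ forces such a tensor to have at most two
terms. The cyclic part of this argument is classical: the passage from tensor products of
Jordan blocks to powers of a binomial is used in \cite{ii,gpx}, for example, and the
resulting number is the Hopf--Stiefel function (see \cite[Chapter~12]{shapiro} and
\cite{ek}). Our contribution is the step from the cyclic subgroup to $G$. Both parts are
proved in full, and no result of \cite{dg} is assumed.

We mostly keep the notation of \cite{dg}. Thus
$G=\langle\sigma,\tau\mid\sigma^2=\tau^2=(\sigma\tau)^{2q}=1\rangle$, and the elements
$X=1+\sigma$ and $Y=1+\tau$ of $kG$ satisfy $X^2=Y^2=0$. The alternating monomials in $X$ and
$Y$ are
\[A_0=B_0=1,\qquad A_{t+1}=B_tY,\qquad B_{t+1}=A_tX\qquad(t\in\N=\{0,1,2,\ldots\}).\]
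The radical $J$ of $kG$ is the augmentation ideal, so $J^t$ is spanned by the $A_i$ and $B_i$
with $i\ge t$. All modules are finite dimensional. The \emph{Loewy length} of a module $M$ is
$\ell(M)=\min\{t\in\N\mid J^tM=0\}$, and we put $h(M)=\ell(M)-1$.

Only the following strings and bands will appear. For $a,b\in\N$, the string module
$M(A_aB_b\inv)$ has a basis
\[u,\quad A_1u,\ldots,A_au,\quad B_1u,\ldots,B_bu,\]
with $A_iu=0$ for $i>a$ and $B_ju=0$ for $j>b$. The cases $b=0$ and $a=0$ are the uniserial
modules $M(A_a)$ and $M(B_b)$. For $a,b\ge1$ and $\rho\in k\smallsetminus\{0\}$, the band
module $M(A_aB_b\inv,\rho)$ is the quotient of $M(A_aB_b\inv)$ by the relation
$A_au=\rho B_bu$. All of these are $kD_{4q}$-modules once $q$ is large enough, which we assume
whenever they are mentioned. Enlarging $q$ does not affect Loewy lengths.

For $n\in\N$, let $n=\sum_r[n]_r2^r$ be the binary expansion. We write $i\perp j$ if
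$i,j\in\N$ and $[i]_r+[j]_r\le1$ for all $r$. The one fact about binomial coefficients modulo
two that we need is the following case of Lucas' theorem \cite{lucas}.

\begin{thm}[Lucas]
For $i,j\in\N$, the number $\binom{i+j}{i}$ is odd if, and only if, $i\perp j$.
\end{thm}

The article is organised as follows.
Section~\ref{results} contains the general formula (Theorem~\ref{general}), the theorem of
Darp\"o and Gill (Theorem~\ref{dgthm}), and a criterion for the existence of projective
summands. Section~\ref{setup} deals with the cyclic subgroup, and Theorem~\ref{general} is
proved in Section~\ref{invariance}. In Sections~\ref{uniserial} and \ref{nonuniserial}, we
obtain Theorem~\ref{dgthm} by substituting strings and bands into the general formula.

\section{Results} \label{results}

We recall the operation $\#$ of \cite{dg}. For $l,m\in\N$, set
\begin{equation}\label{hashdef}
\begin{gathered}
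s=\min\{n\in\N\mid [l]_r+[m]_r\le1\text{ for all }r\ge n\},\\
\lambda=\sum_{r\ge s}[l]_r2^r,\qquad \mu=\sum_{r\ge s}[m]_r2^r,\qquad
l\#m=\lambda+\mu+2^s-1.
\end{gathered}
\end{equation}

Besides the Loewy length, one more invariant of a module is required.
Let $M$ be a non-zero module, and $h=h(M)$. Since $J^hM\ne0$, the operators $A_h$ and $B_h$ on
$M$ are not both zero, so up to a scalar there is at most one linear relation between them.
If $h\ge1$, we say that $M$ has \emph{slope} $\rho\in k$ if $A_h=\rho B_h$ on $M$, and slope
$\infty$ if $B_h=0$ on $M$. If the two operators are linearly independent, or if $h=0$, then
$M$ has no slope. Two modules have a \emph{common slope} if both have a slope and the two
slopes are equal. Finally, set
\[d(M)=\begin{cases} h(M)-1&\text{if $M$ has slope $1$,}\\ h(M)&\text{otherwise.}\end{cases}\]

\begin{thm}\label{general}
Let $M$ and $N$ be non-zero $kD_{4q}$-modules, $l=d(M)$ and $m=d(N)$. Then
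\[\ell(M\tp N)=1+l\#m\]
if neither module has slope $1$ and, in addition, either
\begin{enumerate}
\item[(i)] $l\#m=l+m$, or
\item[(ii)] $l\#m=l+m-1$, and $M$ and $N$ have a common slope.
\end{enumerate}
In all other cases, $\ell(M\tp N)=2+l\#m$.
\end{thm}

\begin{ex}
Let $h(M)=12$ and $h(N)=20$. We have $12\#20=11\#20=12\#19=31$ and $11\#19=27$. Hence
$\ell(M\tp N)$ equals $29$ if both modules have slope $1$, it equals $32$ if they have some
other common slope, and it equals $33$ otherwise.
\end{ex}

For modules with simple top and simple socle, Theorem~\ref{general} becomes the following.

\begin{thm}[{Darp\"o and Gill \cite[Theorem~8]{dg}}]\label{dgthm}
Let $l,m\in\N$, let $l_1,l_2,m_1,m_2$ be positive integers, and let
$\rho,\rho'\in k\smallsetminus\{0\}$.
\begin{enumerate}
\item \emph{Two strings.} With $s$ as in \eqref{hashdef},
\begin{align*}
\ell(M(A_l)\tp M(B_m))&=
\begin{cases}
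1+l\#m=1+l+m&\text{if $l\perp m$,}\\
2+l\#m&\text{if $l\nperp m$,}
\end{cases}\\
\ell(M(A_l)\tp M(A_m))&=
\begin{cases}
1+l\#m&\text{if $[l]_r=[m]_r=0$ for all $0\le r<s-1$,}\\
2+l\#m&\text{otherwise.}
\end{cases}
\end{align*}
\item \emph{A band and a string.} For $M=M(A_{l_1}B_{l_2}\inv,\rho)$ and $N=M(A_m)$,
\[\ell(M\tp N)=
\begin{cases}
2+(l_1-1)\#m&\text{if $\rho=1$, $l_1=l_2$, $l_1\perp m$ and $l_1\perp(m-1)$,}\\
\ell(M(A_{l_1}B_{l_2}\inv)\tp N)&\text{otherwise.}
\end{cases}\]
\item \emph{Two bands.} Let $M=M(A_{l_1}B_{l_2}\inv,\rho)$ and
$N=M(A_{m_1}B_{m_2}\inv,\rho')$.
\begin{enumerate}
\item[(a)] If $l_1\ne l_2$, then $\ell(M\tp N)=\ell(M(A_{l_1}B_{l_2}\inv)\tp N)$.
\end{enumerate}
In the remaining cases, suppose that $l_1=l_2=l$ and $m_1=m_2=m$.
\begin{enumerate}
\item[(b)] If $l\nperp m$, $l\nperp(m-1)$ and $(l-1)\nperp m$, then
\[\ell(M\tp N)=2+(l-1)\#(m-1)=2+l\#m.\]
\item[(c)] If $l\perp m$ and $(l-1)\perp m$, then
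\[\ell(M\tp N)=
\begin{cases}2+(l-1)\#(m-1)&\text{if $\rho'=1$,}\\ l+m+1&\text{otherwise.}\end{cases}\]
\item[(d)] If $l\perp m$ and $l\perp(m-1)$, then
\[\ell(M\tp N)=
\begin{cases}2+(l-1)\#(m-1)&\text{if $\rho=1$,}\\ l+m+1&\text{otherwise.}\end{cases}\]
\item[(e)] If $(l-1)\perp m$ and $l\perp(m-1)$, then
\[\ell(M\tp N)=
\begin{cases}2+(l-1)\#(m-1)&\text{if $\rho=\rho'=1$,}\\
l+m&\text{if $\rho=\rho'\ne1$,}\\ l+m+1&\text{otherwise.}\end{cases}\]
\end{enumerate}
\end{enumerate}
\end{thm}

The five cases of \cite[Corollary~9]{dg} can likewise be merged into one statement.

\begin{cor}
Let $M$ and $N$ be non-zero $kD_{4q}$-modules. Then $M\tp N$ has a non-zero projective direct
summand if, and only if, either $h(M)+h(N)>2q$, or $h(M)+h(N)=2q$ and the modules do not have
a common slope.
\end{cor}

\begin{proof}
The algebra $kD_{4q}$ is local and self-injective of Loewy length $2q+1$, so the question is
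whether $\ell(M\tp N)=2q+1$. As $A_{2q}=B_{2q}$ in $kD_{4q}$, the numbers $l=d(M)$ and
$m=d(N)$ are less than $2q$. By \eqref{hashdef}, or by Lemma~\ref{hash}:\ref{hashmax} below,
$l\#m\le2q-1$, with equality precisely when $l+m\ge2q-1$. So a projective summand exists if,
and only if, $l+m\ge2q-1$ and Theorem~\ref{general} gives the larger of its two values.

If neither module has slope $1$, then $l+m=h(M)+h(N)$, and the second requirement excludes
just the case $l+m=2q-1$, and the case $l+m=2q$ with a common slope. Otherwise the second
requirement is automatic. The first then reads $h(M)+h(N)\ge2q$ if exactly one module has
slope $1$, and $h(M)+h(N)>2q$ if both do.
\end{proof}

\section{Basic setup} \label{setup}

We begin with the arithmetic of $\#$. The first statement below identifies $1+l\#m$ with the
Hopf--Stiefel number $(l+1)\circ(m+1)$; compare \cite{ek}. The others are essentially
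contained in \cite{dg}.

\begin{lma}\label{hash}
Let $l,m\in\N$, and let $s$ be as in \eqref{hashdef}.
\begin{enumerate}
\item\label{hashmax} $l\#m=\max\{i+j\mid i\le l,\ j\le m,\ i\perp j\}$. In particular,
$l\#m\le l+m$, with equality if, and only if, $l\perp m$.
\item\label{hashdrop} If $l\nperp m$, then $l\#m=(l-1)\#m=l\#(m-1)$.
\item\label{pascal} If $l,m\ge1$, then either none or exactly two of the relations
$l\perp m$, $(l-1)\perp m$ and $l\perp(m-1)$ hold.
\item\label{hashone} The equality $l\#m=l+m-1$ holds if, and only if, $l,m\ge1$,
$(l-1)\perp m$ and $l\perp(m-1)$. It is also equivalent to the condition that $s\ge1$ and
$2^{s-1}$ divides both $l$ and $m$.
\end{enumerate}
\end{lma}

\begin{proof}
Let $i\le l$, $j\le m$ and $i\perp j$. The binary digits in positions $r\ge s$ contribute at
most $\lambda$ to $i$ and at most $\mu$ to $j$. The remaining digits, being disjoint,
contribute at most $2^s-1$ to $i+j$. Hence $i+j\le l\#m$. If $s=0$, equality is attained at
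$(i,j)=(l,m)$. If $s\ge1$, then $[l]_{s-1}=[m]_{s-1}=1$, and equality is attained at
$(i,j)=(\lambda+2^{s-1}-1,\,\mu+2^{s-1})$. This proves \ref{hashmax}. As the last pair has
$i\le l-1$, statement \ref{hashdrop} follows from \ref{hashmax} and symmetry.

By Lucas' theorem, \ref{pascal} is the identity
$\binom{l+m}{l}=\binom{l+m-1}{l-1}+\binom{l+m-1}{l}$, read modulo two.
The first equivalence in \ref{hashone} follows from \ref{hashmax} and \ref{pascal}. For the
second we may assume that $s\ge1$. Then
$l+m-1-l\#m=(l-\lambda-2^{s-1})+(m-\mu-2^{s-1})$ is the sum of the remainders of $l$ and $m$
modulo $2^{s-1}$.
\end{proof}

Now set $g=\sigma\tau$ and $z=1+g=X+Y+XY$. Since $z\equiv X+Y\pmod{J^2}$ and $X^2=Y^2=0$, we
have, for all $t\ge1$,
\begin{equation}\label{leading}
z^t\equiv A_t+B_t,\qquad z^{t-1}Y\equiv A_t,\qquad z^{t-1}X\equiv B_t\pmod{J^{t+1}}.
\end{equation}

\begin{lma}\label{cyclic}
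Let $M$ be a non-zero module. Then $d(M)=\max\{t\in\N\mid z^tM\ne0\}$. Moreover,
$z^{d(M)}JM=0$ if, and only if, $M$ does not have slope $1$.
\end{lma}

\begin{proof}
Let $h=h(M)$. Then $z^hJM=0$, and in particular $z^{h+1}M=0$; this settles the case $h=0$.
For $h\ge1$, the congruences \eqref{leading} with $t=h$ are equalities of operators on $M$.
The first shows that $z^hM=0$ precisely when $M$ has slope $1$. The other two show that
$z^{h-1}JM\ne0$. Both assertions follow.
\end{proof}

Until the end of Section~\ref{invariance}, $M$ and $N$ are non-zero modules, $l=d(M)$ and
$m=d(N)$. We calculate in $\End_k(M\tp N)=\End_k(M)\tp\End_k(N)$, and denote an element of
$kG$ and the operators it induces on $M$ and $N$ by the same symbol.

The element $z$ acts on $M\tp N$ as $\Delta(z)=1\tp1+g\tp g=z\tp g+1\tp z$. The last two terms
commute, so the binomial theorem and Lucas' theorem give
\begin{equation}\label{binomial}
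\Delta(z)^t=\sum_{i\in S_t}z^i\tp g^iz^{t-i},\qquad
S_t=\{i\mid 0\le i\le l,\ \ 0\le t-i\le m,\ \ i\perp(t-i)\}.
\end{equation}
By Lemma~\ref{cyclic}, $z$ generates the algebra $k[z]/(z^{l+1})$ on $M$, and
$k[z]/(z^{m+1})$ on $N$. In such an algebra, unit multiples of distinct non-zero powers of $z$
are linearly independent. Hence \emph{the left-hand factors in \eqref{binomial} are linearly
independent, and so are the right-hand factors}. In particular, $\Delta(z)^t\ne0$ if, and only
if, $S_t$ is non-empty. By Lemma~\ref{cyclic} and Lemma~\ref{hash}:\ref{hashmax}, this means
that
\begin{equation}\label{dtensor}
d(M\tp N)=l\#m.
\end{equation}

\section{Invariance} \label{invariance}

Fix $t=l\#m$, $S=S_t$ and $P=\Delta(z)^t$. Call $P$ \emph{invariant} if
$P(\gamma\tp\gamma)=P$ for all $\gamma\in G$. As $J$ is spanned by the elements $1+\gamma$,
this says that $z^tJ$ annihilates $M\tp N$. So \eqref{dtensor} and Lemma~\ref{cyclic}, applied
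to $M\tp N$, give
\begin{equation}\label{dichotomy}
\ell(M\tp N)=\begin{cases}1+t&\text{if $P$ is invariant,}\\ 2+t&\text{otherwise.}\end{cases}
\end{equation}
The next proposition is the main step of the proof.

\begin{prop}\label{key}
If $P$ is invariant, then neither $M$ nor $N$ has slope $1$, and $t\ge l+m-1$.
\end{prop}

\begin{proof}
Let $U=\spann\{z^i\mid i\in S\}\subseteq\End_k(M)$. The right-hand factors in \eqref{binomial}
are linearly independent, so $U$ consists of the elements $(\id\tp f)(P)$, where $f$ runs
through the linear forms on $\End_k(N)$. For $\gamma\in G$ we have
$P=P(\gamma\tp\gamma)\in U\gamma\tp\End_k(N)$, whence $U\subseteq U\gamma$, and so
$U=U\gamma$. Thus $U$ is a non-zero right $kG$-module, all of whose elements are polynomials
in $z$. We draw two conclusions from this.

First, as $J$ is nilpotent, there is a non-zero $w\in U$ with $wJ=0$. Being a polynomial in
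$z$ with $wz=0$, it is a scalar multiple of $z^l$. Therefore $l\in S$ and $z^lJM=0$. By
Lemma~\ref{cyclic}, $M$ does not have slope $1$.

Second, let $i\in S$. Then $z^i\sigma$ lies in $U$, and hence commutes with $g$, so that
\[z^ig\sigma=gz^i\sigma=z^i\sigma g=z^ig\inv\sigma\]
on $M$. Since $g+g\inv=z^2g\inv$, it follows that $z^{i+2}M=0$, that is, $i\ge l-1$.

By \eqref{dichotomy}, the hypothesis is symmetric in $M$ and $N$, and interchanging the two
modules replaces $S$ by $\{t-i\mid i\in S\}$. The first conclusion therefore also shows that
$N$ does not have slope $1$, and that $t-m\in S$. Now the second gives $t-m\ge l-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
By \eqref{dichotomy} and Proposition~\ref{key}, it remains to decide whether $P$ is invariant
when neither module has slope $1$ and $t\in\{l+m,\,l+m-1\}$. In this situation
$J^{l+1}M=0$ and $J^{m+1}N=0$. Hence the operators induced by $J^l$ on $M$, and by $J^m$ on
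$N$, are unchanged by multiplication with elements of $G$ on either side.

If $t=l+m$, then $P=z^l\tp z^m$, which is invariant.

If $t=l+m-1$, then $l,m\ge1$ and $S=\{l-1,l\}$ by Lemma~\ref{hash}:\ref{hashone}, so
\[P=z^l\tp g^lz^{m-1}+z^{l-1}\tp z^m.\]
Since $P\Delta(z)=0$, we have $P(g\tp g)=P$. As $g$ and $\sigma$ generate $G$, only $\sigma$
needs to be considered. By \eqref{leading},
\begin{align*}
P+P(\sigma\tp\sigma)&=z^l\tp g^lz^{m-1}X+z^{l-1}X\tp z^m\\
&=(A_l+B_l)\tp B_m+B_l\tp(A_m+B_m)=A_l\tp B_m+B_l\tp A_m.
\end{align*}
If $M$ has no slope, this tensor is non-zero, because $A_m$ and $B_m$ do not both vanish on
$N$. If $M$ has slope $\rho\in k$, it equals $B_l\tp(A_m+\rho B_m)$ with $B_l\ne0$, and if $M$
has slope $\infty$, it equals $A_l\tp B_m$ with $A_l\ne0$. So $P$ is invariant if, and only
if, $M$ and $N$ have a common slope.
\end{proof}

\section{The uniserial case} \label{uniserial}

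To apply Theorem~\ref{general}, we need the invariants of the modules in
Theorem~\ref{dgthm}. Let $M$ be either $M(A_aB_b\inv)$ or $M(A_aB_b\inv,\rho)$. Then
$h=h(M)=\max\{a,b\}$. Since $M=ku+JM$, an element of $J^h$ annihilates $M$ as soon as it
annihilates $u$. The slopes can therefore be read off from the defining relations:
\begin{equation}\label{slopes}
\begin{array}{l|ccc}
&a>b&a<b&a=b\\ \hline
M(A_aB_b\inv)&\infty&0&\text{none}\\
M(A_aB_b\inv,\rho)&\infty&0&\rho
\end{array}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{dgthm}:1]
None of the modules involved has slope $1$, so both Loewy lengths lie in
$\{1+l\#m,\,2+l\#m\}$. The modules $M(A_l)$ and $M(B_m)$ have no common slope, so for their
product the smaller value occurs precisely when $l\perp m$. The modules $M(A_l)$ and $M(A_m)$
have the common slope $\infty$ whenever $l,m\ge1$. By Lemma~\ref{hash}:\ref{hashone}, the
smaller value occurs for their product precisely when $s=0$, or $s\ge1$ and $2^{s-1}$ divides
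$l$ and $m$. This is the stated condition.
\end{proof}

\section{The non-uniserial case} \label{nonuniserial}

\begin{proof}[Proof of Theorem~\ref{dgthm}:2--3]
Let $M'=M(A_{l_1}B_{l_2}\inv)$. If $l_1\ne l_2$ then, by \eqref{slopes}, $M$ and $M'$ have the
same Loewy length and the same slope, so $\ell(M\tp N)=\ell(M'\tp N)$ for every module $N$.
This proves 3(a), and also 2 for $l_1\ne l_2$. From now on, let $l_1=l_2=l$, so that $M$ has
slope $\rho$ and $M'$ has no slope.

Let $N=M(A_m)$. By Theorem~\ref{general}, $\ell(M'\tp N)$ equals $1+l+m$ if $l\perp m$, and
$2+l\#m$ otherwise. For $\rho\ne1$ the same holds for $\ell(M\tp N)$, since $M$ and $N$ have
no common slope. For $\rho=1$ we get $\ell(M\tp N)=2+(l-1)\#m$. By Lemma~\ref{hash}, this
agrees with $\ell(M'\tp N)$ if $l\nperp m$, and also if $l\perp m$ and $(l-1)\perp m$ (which
includes $m=0$). By Lemma~\ref{hash}:\ref{pascal}, the only case left is that in which
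$l\perp m$ and $l\perp(m-1)$. This proves 2.

Finally, let $N=M(A_mB_m\inv,\rho')$. Here Theorem~\ref{general} reads
\[\ell(M\tp N)=
\begin{cases}
2+(l-1)\#(m-1)&\text{if $\rho=\rho'=1$,}\\
2+(l-1)\#m&\text{if $\rho=1\ne\rho'$,}\\
2+l\#(m-1)&\text{if $\rho\ne1=\rho'$,}\\
l+m+1&\text{if $\rho,\rho'\ne1$ and $l\perp m$,}\\
l+m&\text{if $\rho=\rho'\ne1$ and $l\#m=l+m-1$,}\\
2+l\#m&\text{otherwise,}
\end{cases}\]
and we simplify this by means of Lemma~\ref{hash}.
In case (b), the fourth and fifth lines do not occur, and
$l\#m=l\#(m-1)=(l-1)\#m=(l-1)\#(m-1)$.
In case (c), the last two lines do not occur. The second line gives $l+m+1$, and the third
agrees with the first because $l\nperp(m-1)$.
Case (d) is (c) with the two factors interchanged.
In case (e), the fourth line does not occur, and $l\#m=(l-1)\#m=l\#(m-1)=l+m-1$. So the fifth
line applies whenever $\rho=\rho'\ne1$, while the second, third and sixth all give $l+m+1$.
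\end{proof}

\end{document}
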